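\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem*{obs}{Observation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{Indestructible Blaschke Products and the Location of their Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolic distance from a Blaschke sequence to the zero sequences of destructible Blaschke products is computed in terms of the distribution of its points. This gives a geometric description of the Blaschke products which remain indestructible when their zeros are displaced. It is also proved that every Blaschke product becomes indestructible after adding one zero outside a set of Hausdorff dimension zero, so the whole class has no description which is stable under displacements. Finally, we find the sharp condition on the number of zeros in dyadic annuli, and an exact criterion in terms of quadrature formulas in model spaces.
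\end{abstract}

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ the unit circle and $m$ the normalized length on $\T$. For an arc $I$ we write $|I|=m(I)$. A bounded analytic function in $\D$ is called inner when its radial limits are unimodular almost everywhere. Apart from a constant, such a function is the product of
$$
B(z)=\prod_n\frac{|z_n|}{z_n}\frac{z_n-z}{1-\overline z_nz}
\qquad\text{and}\qquad
S_\mu(z)=\exp\left(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\right).
$$
The first factor is the Blaschke product with zeros $Z=\{z_n\}$, where a zero at the origin contributes the factor $z$. The second one is a singular inner function. We have $|S_\mu|=e^{-P\mu}$, where
$$
P\mu(z)=\int_\T P_z\,d\mu,\qquad P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}.
$$
Below, a \emph{singular measure} is always finite, positive and nonzero. See \cite{Ga} for the standard facts on Hardy spaces which we use.

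Frostman \cite{Fr} proved that if $u$ is a nonconstant inner function, then $u_a=(u-a)/(1-\overline au)$ is a Blaschke product for all $a\in\D$ outside a set of logarithmic capacity zero. A nonconstant Blaschke product $B$ is \emph{indestructible} if $B_a$ is a Blaschke product for every $a\in\D$. Otherwise it is \emph{destructible}, which means that $B-a$ has a singular inner factor for some $0<|a|<1$. We apply the same words to the sequence of zeros of $B$.

McLaughlin \cite{Ml} characterized indestructibility by identities involving the solutions of all the equations $B=a$. Morse \cite{Mo} found a destructible sequence which becomes indestructible when one point is deleted, and Bishop \cite{Bi} constructed an infinite indestructible Blaschke product in the little Bloch space. The class is stable under composition \cite{KR} and forward iteration \cite{KMR}; see also the survey \cite{Ro}. Several sufficient conditions on the zeros come from the study of the derivative (\cite{AC1}, \cite{AC2}, \cite{Ah}). For instance, Cima and Nicolau \cite{CN} showed that $B'$ lies in the weak Hardy space $H^1_w$ exactly when the number of zeros in dyadic annuli is bounded, and deduced that these Blaschke products are indestructible. They also pointed out that a geometric description of indestructibility in terms of the zeros was missing. This is the problem considered here.

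Let $\rho(z,w)=|z-w|/|1-\overline wz|$ and let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance. For a Blaschke sequence $Z$, define
$$
\Delta(Z)=\inf\Bigl\{\sup_n d(z_n,z_n'):\ \{z_n'\}\text{ is destructible}\Bigr\}\in[0,\infty].
$$
We measure the density of $Z$ around a point $z\in\D$ by
$$
\sigma(z)=\sigma_Z(z)=\sum_n\bigl(1-\rho(z,z_n)^2\bigr)=\sum_n\frac{(1-|z|^2)(1-|z_n|^2)}{|1-\overline z_nz|^2},
$$
the quantity whose boundedness is Carleson's condition. For $0<\alpha\le\beta<\infty$ put
$$
A(\alpha,\beta)=Z\cup\{z\in\D:\ \sigma(z)\notin[\alpha,\beta]\}.
$$
Call a set $A\subset\D$ \emph{massive} if for every closed set $E\subset\T$ of length zero there are points $w_k\in A$ and numbers $c_k>0$ such that
$$
\sum_kc_k<\infty,\qquad \sum_kc_k\frac{1-|w_k|^2}{|\xi-w_k|^2}=\infty\quad\text{for every }\xi\in E.
$$
For example, a set which accumulates non-tangentially at every point of $\T$ is massive, while a set which misses a horodisc is not (see Lemma~\ref{dual}).

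\begin{theorem}\label{main}
For every Blaschke sequence $Z$,
$$
\Delta(Z)=\inf\left\{\frac12\log\frac\beta\alpha:\ A(\alpha,\beta)\text{ is not massive}\right\},
$$
where the infimum of the empty set is $\infty$.
\end{theorem}

\begin{coro}\label{stable}
All sequences $\{z_n'\}$ with $\sup_nd(z_n,z_n')<\infty$ are indestructible if and only if $A(1/C,C)$ is massive for every $C>1$.
\end{coro}

Hence every sufficient condition for indestructibility which is preserved by bounded displacements of the zeros implies the condition in Corollary~\ref{stable}. When the zeros accumulate at a single point, $\Delta(Z)$ is given by a quotient of Beurling densities; see the end of Section~\ref{sec2}. The main difficulty in Theorem~\ref{main} is to pass from rough information on $\sigma$ to a nearby Blaschke product for which some $B-a$ does have a singular factor.

Theorem~\ref{main} describes the interior of the set of indestructible sequences, rather than the set itself. The next result explains why this cannot be avoided. Write $b_w(z)=(z-w)/(1-\overline wz)$.

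\begin{theorem}\label{onezero}
Let $u$ be an inner function. There is a set $W\subset\D$ of Hausdorff dimension zero such that $(b_wu)_a$ is a Blaschke product for all $w\in\D\setminus W$ and all $a\in\D\setminus\{0\}$. In particular, if $u$ is a Blaschke product, then $b_wu$ is indestructible for every $w\in\D\setminus W$.
\end{theorem}

\begin{coro}\label{dense}
Every Blaschke sequence becomes indestructible after an arbitrarily small displacement of any one of its points. Every nonconstant inner function is a uniform limit of indestructible Blaschke products.
\end{coro}

So Morse's example reflects a general phenomenon. If a necessary condition for indestructibility is not affected by moving one point, or by deleting one point, then every Blaschke sequence satisfies it. Theorem~\ref{onezero} also shows that any Blaschke product in the little Bloch space is one zero away from an indestructible one in that space. We do not know whether $W$ can be taken of capacity zero.

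From Theorem~\ref{main} we obtain the final form of the result of Cima and Nicolau on dyadic annuli.

\begin{theorem}\label{annuli}
Let $N_0,N_1,\dots$ be nonnegative integers with $0<\sum2^{-k}N_k<\infty$. All Blaschke products having exactly $N_k$ zeros in $\{2^{-k-1}<1-|z|\le2^{-k}\}$, $k=0,1,\dots$, are indestructible if and only if
\begin{equation}\label{tail}
\liminf_{k\to\infty}\,2^{k/2}\sum_{j\ge k}2^{-j}N_j=0.
\end{equation}
\end{theorem}

The exponent $1/2$ is classical. The estimate $\int(1-|S_\mu(r\xi)|)\,dm\ge c\sqrt{1-r}$ (see \cite{AC2}, \cite{Ah}) gives indestructibility under the stronger condition obtained by adding the terms $2^{-k}N_j$, $j<k$, to the sum in \eqref{tail}.

The proof of Theorem~\ref{main} also yields a criterion which is valid for every individual sequence. By Theorem~\ref{onezero} it has to be sensitive to each point. Write $z_n=e^{-h_n}\xi_n$ with $\xi_n\in\T$, and let $D(\zeta,r)$ denote a Euclidean disc. A singular inner function $S=S_\mu$ is analytic in the plane off the support of $\mu$, and $S(1/\overline z)=1/\overline{S(z)}$. We say that $S$ is \emph{adapted} to $Z$ if $0\notin Z$, the discs $U_n=D(\xi_n,4h_n)$ miss the support of $\mu$, and $1/2\le|S|\le2$ on each of them. Let
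$$
k_\lambda(z)=\frac{1-\overline{S(\lambda)}S(z)}{1-\overline\lambda z}
$$
be the reproducing kernel of the model space $(SH^2)^\perp$.

\begin{theorem}\label{exact}
A Blaschke sequence is destructible if and only if an automorphism of $\D$ carries it onto a sequence $\{e^{-h_n}\xi_n\}$ for which there are an adapted singular inner function $S$ and a constant $\gamma\in\C$ with
\begin{equation}\label{quad}
\sum_n\int_{-h_n}^{h_n}k_\lambda(e^s\xi_n)\,ds=\gamma\,k_\lambda(0),\qquad\lambda\in\D.
\end{equation}
\end{theorem}

\section{Distance to the destructible sequences}\label{sec2}

We prove Theorem~\ref{main} in this section. Harnack's inequality will be used in the form $P\mu(z)\le e^{d(z,w)}P\mu(w)$. The first lemma is a duality argument familiar from the theory of sets of determination for harmonic functions (\cite{BW}, \cite{GP}).

\begin{lemma}\label{dual}
A set $A\subset\D$ fails to be massive if and only if $P\mu$ is bounded on $A$ for some singular measure $\mu$.
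\end{lemma}

\begin{proof}
If $P\mu$ is bounded on $A$, choose a closed null set $E$ with $\mu(E)>0$. Any series $\sum c_kP_{w_k}$ with $w_k\in A$ and $\sum c_k<\infty$ is $\mu$-integrable, so it is finite somewhere on $E$.

Assume now that no such measure exists, and fix a nonempty closed null set $E$ and $\eps>0$. The finite sums $\sum c_kP_{w_k}$ with $w_k\in A$, $c_k\ge0$ and $\sum c_k\le\eps$ form a convex subset of $C(E)$. If it missed the open convex set $\{f:f>1\text{ on }E\}$, the Hahn--Banach theorem would give a probability measure $\mu$ on $E$ with $\eps P\mu\le1$ on $A$. So one of these sums exceeds $1$ on $E$. Adding the sums corresponding to $\eps=2^{-i}$, $i=1,2,\dots$, we see that $A$ is massive.
\end{proof}

The Poisson integrals of singular measures are the positive harmonic functions with non-tangential limit zero almost everywhere. Thus both sides of the formula in Theorem~\ref{main} are invariant under automorphisms of $\D$.

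\medskip
\noindent\emph{The lower bound for $\Delta(Z)$.} Let $Z'=\{z_n'\}$ be destructible, with $\sup d(z_n,z_n')\le\delta$, and let $\widetilde B$ be its Blaschke product. There are $0<|a|<1$ and a singular measure $\mu$ such that $S_\mu$ divides $\widetilde B-a$. Then
$$
|\widetilde B-a|\le2e^{-P\mu}.
$$
Hence $P\mu$ is bounded on $Z'$ and, by Harnack's inequality, also on $Z$. When $P\mu(z)\to\infty$ we have $|\widetilde B(z)|\to|a|$ and $d(z,Z')\to\infty$. Since $(1-\rho^2)/\log\rho^{-2}\to1$ as $\rho\to1$, it follows that
$$
\sigma_{Z'}(z)\to c=2\log(1/|a|)\qquad\text{as }P\mu(z)\to\infty.
$$
The identity $1-\rho^2=\cosh^{-2}(d/2)$ gives $e^{-\delta}\le\sigma_Z/\sigma_{Z'}\le e^\delta$. So $P\mu$ is bounded on $A(ce^{-\delta'},ce^{\delta'})$ for every $\delta'>\delta$. By Lemma~\ref{dual}, the infimum in Theorem~\ref{main} is at most $\delta$.

\medskip
The \emph{upper bound} requires four auxiliary results. For an arc $I$ with center $\zeta$, put $z_I=(1-|I|)\zeta$ and $Q(I)=\{r\xi\in\D:\xi\in I,\ 1-r\le|I|\}$.

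\begin{lemma}\label{density}
Given $0<\alpha\le\beta$ and $\eps>0$, there is $R>0$ such that for any Blaschke sequence $Z$ and any arc $I$ with $|I|\le1/R$ and $d(z_I,A(\alpha,\beta))\ge R$, one has
$$
\alpha-\eps\le\frac1{|I|}\sum_{z_n\in Q(I)}2h_n\le\beta+\eps.
$$
\end{lemma}

\begin{proof}
Otherwise, for $R=k=1,2,\dots$ there are counterexamples $Z_k$, $I_k$, with $I_k$ centered at $1$. Let $r_k=1-|I_k|$ and $\psi_k(w)=(w+r_k)/(1+r_kw)$. Let $\nu_k=\sum(1-|w|^2)\delta_w$, the sum being taken over $w\in\psi_k^{-1}(Z_k)$. Then
$$
\sigma_{Z_k}(\psi_k(z))=\int\frac{1-|z|^2}{|1-\overline wz|^2}\,d\nu_k(w).
$$
Taking $z=0$ we see that $\nu_k$ has mass at most $\beta$. Moreover its support tends to $\T$. So a subsequence converges weakly to a measure $\nu$ on $\T$ with $\alpha\le P\nu\le\beta$, that is, $\alpha m\le\nu\le\beta m$. With $G_k=\psi_k^{-1}(Q(I_k))$, we have
\begin{equation}\label{blow}
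\frac1{|I_k|}\sum_{z\in Z_k\cap Q(I_k)}(1-|z|^2)=\int_{G_k}\frac{1+r_k}{|1+r_kw|^2}\,d\nu_k(w).
\end{equation}
Observe that $(1-\psi_k(w))/|I_k|=(1-w)/(1+r_kw)$. So the sets $G_k$ stay away from $-1$ and converge to a region whose trace on $\T$ is the arc $J=\{e^{i\theta}:|\tan(\theta/2)|\le\pi\}$. As $\nu$ does not charge the endpoints of $J$, \eqref{blow} tends to $\int_J2|1+w|^{-2}d\nu$. This number lies in $[\alpha,\beta]$ because $\int_J2|1+w|^{-2}dm=1$. Since $2h_n/(1-|z_n|^2)\to1$ as $|z_n|\to1$, we reach a contradiction.
\end{proof}

The next lemma is a stopping time argument. A related decomposition of singular measures is used in \cite{IN}.

\begin{lemma}\label{arcs}
Let $\mu$ be a singular measure with $P\mu\le1$ on $A(\alpha,\beta)$. Let $0<\eps<\alpha$ and $K\ge10$. After transporting $Z$ and $P\mu$ by an automorphism of $\D$, one can find disjoint arcs $I_j$, with centers $\zeta_j$, and a singular measure $\mu_1\le\mu$ with the following properties.
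\begin{enumerate}
\item[(a)] $\sum|I_j|=1$, $|I_j|\le K^{-2}$, and $P\mu>1$ outside $\bigcup Q(I_j)$. In particular $Z\subset\bigcup Q(I_j)$.
\item[(b)] The numbers $\nu_j=\sum_{z_n\in Q(I_j)}2h_n$ satisfy $\alpha-\eps\le\nu_j/|I_j|\le\beta+\eps$.
\item[(c)] The support $E$ of $\mu_1$ misses each disc $D(\zeta_j,4K|I_j|)$, and
$$
\int\frac{d\mu_1(\zeta)}{|\zeta-\zeta_j|^2}\le\frac1{100K|I_j|}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use half-open dyadic arcs. Let $C_0$ be an absolute constant such that $d(z_I,z_{I'})\le C_0$ when $I'$ is the parent of $I$, and $d(z,z_I)\le C_0$ when $I$ is the smallest dyadic arc with $z\in Q(I)$. Take $R$ from Lemma~\ref{density} and put $M=e^{R+C_0}$. Since $P\mu$ is unbounded, after an automorphism we may assume that
$$
\mu(\T)=P\mu(0)>\max\{25K^2M,\,2RM\}.
$$
Let $I_j$ be the maximal dyadic arcs with $P\mu(z_{I_j})\le M$. They cover almost all of $\T$, because $P\mu$ has non-tangential limit zero almost everywhere. From $P\mu(z_I)\ge|I|P\mu(0)/2$ we get $|I_j|\le\min\{K^{-2},1/R\}$. If $P\mu(z)\le1$ and $I$ is the smallest dyadic arc with $z\in Q(I)$, then $P\mu(z_I)\le M$, so $I$ lies in some $I_j$. This proves (a).

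By maximality $P\mu(z_{I_j})>Me^{-C_0}=e^R$. Hence $d(z_{I_j},A(\alpha,\beta))\ge R$, and Lemma~\ref{density} gives (b).

Let $F=\T\setminus\bigcup D(\zeta_j,4K|I_j|)$, a closed null set. On the part of $\T$ inside the $j$-th disc one has $P_{z_{I_j}}\ge1/(25K^2|I_j|)$. So $\mu(\T\setminus F)\le25K^2M\sum|I_j|$, and $\mu(F)>0$. For $\zeta\in F$ we have $|\zeta-z_{I_j}|\le2|\zeta-\zeta_j|$, whence
$$
|I_j|\int_F\frac{d\mu(\zeta)}{|\zeta-\zeta_j|^2}\le4P\mu(z_{I_j})\le4M.
$$
Thus (c) holds for $\mu_1=\mu|_F/(400KM)$.
\end{proof}

In the situation of Lemma~\ref{arcs}, put $S=S_{\mu_1}$ and $D_j^*=D(\zeta_j,2K|I_j|)$. The formula $\log|S(z)|=-\int(1-|z|^2)|\zeta-z|^{-2}d\mu_1$ is valid in $\C\setminus E$. Together with (c) it gives
\begin{equation}\label{Sbound}
1/2\le|S|\le2\quad\text{on each }D_j^*.
\end{equation}
Let $X$ be the real vector space of analytic functions $f$ in $\C\setminus E$ such that $f(1/\overline z)=\overline{f(z)}$ and $Sf$ is bounded in $\D$. We give it the norm $\|f\|=\int|f|\,dm$. These functions behave like entire functions of small exponential type. The following estimate is in the spirit of the Plancherel--P\'olya inequality and of Bernstein inequalities in model spaces (see \cite{Ba}).

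\begin{lemma}\label{bern}
Let $\pi\le L\le K/2$ and $D_j=D(\zeta_j,L|I_j|)$. There is an absolute constant $C_1$ such that
$$
\sum_j|I_j|\osc_{D_j}f\le C_1\frac LK\|f\|,\qquad f\in X,
$$
where $\osc_Df=\sup\{|f(z)-f(w)|:z,w\in D\}$.
\end{lemma}

\begin{proof}
Let $\varphi=|f|^{1/2}$ on $\T$ and let $\mathcal M\varphi$ be its Hardy--Littlewood maximal function. Fix $j$ and $\xi\in I_j$, and put $r=K|I_j|$. Since $|Sf|^{1/2}$ is bounded and subharmonic, \eqref{Sbound} gives $|f|^{1/2}\le2P\varphi$ on $D_j^*\cap\D$. Reflection in $\T$ maps $D_j^*\setminus\overline\D$ into $D_j^*\cap\D$, preserves $|f|$, and distorts area by a bounded factor. Also
$$
\int_{D_j^*\cap\D}P_z(\zeta)\,dA(z)\le\frac{Cr^3}{r^2+|\zeta-\xi|^2},\qquad\zeta\in\T.
$$
Therefore $\int_{D_j^*}|f|^{1/2}dA\le Cr^2\mathcal M\varphi(\xi)$. By subharmonicity, $|f|\le C(\mathcal M\varphi(\xi))^2$ on $D(\zeta_j,r)$, and Cauchy's estimate yields
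$$
\osc_{D_j}f\le C\frac LK(\mathcal M\varphi(\xi))^2.
$$
Integrate over $\xi\in I_j$, sum over $j$, and use that $\mathcal M$ is bounded on $L^2$.
\end{proof}

The last lemma contains the sufficiency in Theorem~\ref{exact}. In it, $Z$ is any Blaschke sequence and $S$ is any singular inner function adapted to $Z$. Then $h_n\le1/2$, since $\inf_\D|S|=0$. So the segment $\ell_n$ from $z_n$ to $1/\overline z_n$ lies in $D(\xi_n,2h_n)$. We denote by $\log B$ the branch on the star-shaped domain $\D\setminus\bigcup\ell_n$ which is real at the origin. Put
$$
k_\lambda^*(z)=\overline{k_\lambda(1/\overline z)}=\frac{z}{z-\lambda}\left(1-\frac{S(\lambda)}{S(z)}\right),\qquad
G(\lambda)=\sum_n\int_{-h_n}^{h_n}k_\lambda^*(e^s\xi_n)\,ds.
$$
The series converges because $|k_\lambda^*|\le4/(1-|\lambda|)$ on $\ell_n$. Taking conjugates, we see that \eqref{quad} is equivalent to
\begin{equation}\label{quad2}
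G=\overline\gamma\,\bigl(1-\overline{S(0)}S\bigr).
\end{equation}

\begin{lemma}\label{key}
On $\Omega=\D\setminus\bigcup U_n$ one has
\begin{equation}\label{ident}
G=\sum_nh_n-\log B-SH,
\end{equation}
where the function $H$ satisfies
\begin{equation}\label{half}
\sup_{1/2\le r<1}\int_{\{\xi:\,r\xi\in\Omega\}}|H(r\xi)|^{1/2}\,dm(\xi)<\infty.
\end{equation}
If \eqref{quad} holds, then $B$ is destructible.
\end{lemma}

\begin{proof}
For $\lambda$ off the segments,
$$
G(\lambda)=\sum_n\int_{\ell_n}\frac{dz}{z-\lambda}-S(\lambda)H(\lambda),\qquad
H(\lambda)=\sum_n\int_{\ell_n}\frac{dz}{S(z)(z-\lambda)}.
$$
The exponential of the first sum is $\prod(1/\overline z_n-\lambda)/(z_n-\lambda)=e^{\sum h_n}/B(\lambda)$, and this sum is real at $\lambda=0$. This gives \eqref{ident}. Put $c_n=\int_{\ell_n}dz/S(z)$, so that $|c_n|\le8h_n$. For $\lambda\in\Omega$,
$$
\Bigl|H(\lambda)-\sum_n\frac{c_n}{\xi_n-\lambda}\Bigr|\le C\sum_n\frac{h_n^2}{|\xi_n-\lambda|^2}.
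$$
The sum on the left is the Cauchy transform of a finite measure on $\T$, so it belongs to $H^{1/2}$. The $n$-th term on the right, at $\lambda=r\xi$, has integral at most $Ch_n$ over $\{\xi:r\xi\notin U_n\}$. Hence \eqref{half} holds.

Assume \eqref{quad2} and put $a=\exp(\sum h_n-\overline\gamma)$. By \eqref{ident},
$$
\log B=\sum_nh_n-\overline\gamma+S\,\bigl(\overline{\gamma S(0)}-H\bigr)\quad\text{on }\Omega.
$$
The exponential function is Lipschitz on every left half-plane, so $|B-a|\le C|S|(1+|H|)$ on $\Omega$. On $\D\setminus\Omega$ we have $|S|\ge1/2$. By \eqref{half}, $(B-a)/S\in H^{1/2}$, and so $S$ divides the inner factor of $B-a$. Finally $|a|<1$, because $B-a$ is outer when $|a|\ge1$.
\end{proof}

\noindent\emph{The upper bound for $\Delta(Z)$.} We will move the zeros along their radii until \eqref{quad} holds. Solving an interpolation problem by moving the zeros of a Blaschke product is an idea which goes back to Earl \cite{Ea}. The iteration below is that of Graves' open mapping theorem \cite{Gr}.

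Assume that $A(\alpha,\beta)$ is not massive. Fix $0<\eps<\alpha$, put $L=\pi+4\beta$, and take $K\ge\max\{10,2L\}$ so large that $\eta=C_1L/K\le1/8$. Apply Lemmas~\ref{dual} and~\ref{arcs}, and set
$$
c=\sqrt{\alpha\beta},\qquad q_j=c|I_j|/\nu_j.
$$
For a sequence $t=\{t_j\}$ with $0\le t_j\le2$, define $h_n(t)=t_jq_jh_n$ when $z_n\in Q(I_j)$. Then
\begin{equation}\label{mass}
\sum_{z_n\in Q(I_j)}2h_n(t)=c\,t_j|I_j|.
\end{equation}
In particular $h_n(t)\le\beta|I_j|\le1/2$ and $D(\xi_n,4h_n(t))\subset D_j$. Consider the real linear functionals on $X$
$$
\Lambda_t(f)=\sum_n\int_{-h_n(t)}^{h_n(t)}f(e^s\xi_n)\,ds,\qquad
T_t(f)=c\sum_jt_j\int_{I_j}f\,dm.
$$
The second one is defined for every real $t\in\ell^\infty$ and is linear in $t$. Let $f_j$ be the mean of $f$ over $I_j$. By \eqref{mass}, the difference $\Psi_t=\Lambda_t-T_t$ is
$$
\Psi_t(f)=\sum_j\sum_{z_n\in Q(I_j)}\int_{-h_n(t)}^{h_n(t)}\bigl(f(e^s\xi_n)-f_j\bigr)\,ds.
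$$
Therefore $\Psi_0=0$, and Lemma~\ref{bern} gives
\begin{equation}\label{lip}
\|\Psi_t-\Psi_{t'}\|_{X^*}\le c\,\eta\,\|t-t'\|_\infty.
\end{equation}
Lemma~\ref{bern} also gives $\|f\|\le\sum|I_j||f_j|+\eta\|f\|$, so $\|f\|\le2\sum|I_j||f_j|$. By the Hahn--Banach theorem in $\ell^1$, every $\Phi\in X^*$ can be written as
\begin{equation}\label{onto}
\Phi=T_v,\qquad\|v\|_\infty\le\frac2c\,\|\Phi\|_{X^*}.
\end{equation}

Start with $t^{-1}=0$ and $t^0=\mathbf 1=(1,1,\dots)$. Using \eqref{lip} and \eqref{onto}, choose inductively $t^{k+1}$ such that
$$
T_{t^{k+1}-t^k}=\Psi_{t^{k-1}}-\Psi_{t^k},\qquad\|t^{k+1}-t^k\|_\infty\le(2\eta)^{k+1}.
$$
Then $\|t^k-\mathbf 1\|_\infty\le4\eta\le1/2$ for $k\ge0$, so the induction can proceed and $t^k$ converges to some $t$. Adding the equations we get $T_{t^{k+1}}+\Psi_{t^k}=T_{\mathbf 1}$. In the limit,
\begin{equation}\label{solved}
\Lambda_t(f)=c\int f\,dm,\qquad f\in X.
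\end{equation}
By linearity this holds on $X+iX$. This space contains $k_\lambda$ and $k_\lambda^*$, since $k_\lambda+k_\lambda^*$ and $i(k_\lambda-k_\lambda^*)$ belong to $X$.

Put $z_n'=e^{-h_n(t)}\xi_n$. By \eqref{mass} this is a Blaschke sequence, and by \eqref{Sbound} the function $S$ is adapted to it. Taking $f=k_\lambda$ in \eqref{solved} we obtain \eqref{quad} with $\gamma=c$. So $\{z_n'\}$ is destructible by Lemma~\ref{key}.

It remains to estimate the displacement. We have $d(0,e^{-h})=\log\coth(h/2)$, and the derivative of this function with respect to $\log h$ has modulus $h/\sinh h\le1$. Hence, by (b),
$$
d(z_n,z_n')\le|\log(t_jq_j)|\le\max\left\{\log\frac{\beta+\eps}c,\ \log\frac c{\alpha-\eps}\right\}+\log\frac1{1-4\eta}.
$$
Letting $\eps\to0$ and $K\to\infty$ we get $\Delta(Z)\le\frac12\log(\beta/\alpha)$. Theorem~\ref{main} is proved. Corollary~\ref{stable} follows because a set containing a massive set is massive.\qed

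\begin{obs}
Let $z_n=x_n+iy_n\to\infty$ be a Blaschke sequence in the upper half-plane. Let $D^-$ and $D^+$ be the lower and upper limits of $(b-a)^{-1}\sum_{a\le x_n<b}y_n$ as $b-a\to\infty$. If $\sup y_n<\infty$ and $0<D^-\le D^+<\infty$, then
$$
\Delta(Z)=\tfrac12\log(D^+/D^-).
$$
In all other cases $\Delta(Z)=\infty$.
\end{obs}

\begin{proof}
Here $\sigma(x+iy)=\sum4yy_n/((x-x_n)^2+(y+y_n)^2)$, which tends to zero at every real point. So the measure in Lemma~\ref{dual} can only be a mass at infinity, and $A(\alpha,\beta)$ fails to be massive exactly when it lies in a horizontal strip. In that case $\sup y_n<\infty$, and the proof of Lemma~\ref{density}, with dilations and translations in place of $\psi_k$, gives $\alpha\le4\pi D^-\le4\pi D^+\le\beta$. Conversely, let $\sup y_n<\infty$ and $D^+<\infty$. Writing the Poisson kernel as an average of normalized indicators of intervals, we get $4\pi D^--o(1)\le\sigma(x+iy)\le4\pi D^++o(1)$ as $y\to\infty$, uniformly in $x$.
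\end{proof}

\section{Adding one zero}

We now prove Theorem~\ref{onezero}. The argument is a second moment estimate, like the one in Kaufman's proof of the projection theorem \cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{onezero}]
The means
$$
\int\log\frac1{|(b_wu)_a(r\xi)|}\,dm(\xi)
$$
are continuous in $(w,a)$ and decrease, as $r\to1$, to a limit $s(w,a)$. So $s$ is upper semicontinuous. By Frostman's criterion \cite[Theorem II.2.4]{Ga}, $(b_wu)_a$ is a Blaschke product if and only if $s(w,a)=0$. For $k\ge2$, the set
$$
\Sigma_k=\{(w,a):\ |w|\le1-1/k,\ \ 1/k\le|a|\le1-1/k,\ \ s(w,a)\ge1/k\}
$$
is compact. It is enough to show that its projection $W_k$ on the first coordinate has dimension zero.

Assume the contrary. Then there are $0<\kappa\le1/2$ and a probability measure $\nu$ on $W_k$ with $\iint|w-w'|^{-\kappa}d\nu\,d\nu<\infty$. Choose a Borel function $a(w)$ with $(w,a(w))\in\Sigma_k$, for instance the lexicographically first admissible value. Put
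$$
H_w(z)=\log\frac1{|b_w(z)u(z)-a(w)|},\qquad F_t(z)=\{w\in W_k:H_w(z)>t\}.
$$

Fix $w\ne w'$ in $W_k$, and write $a=a(w)$, $a'=a(w')$. If both points lie in $F_t(z)$, eliminating $u(z)$ gives $|ab_{w'}(z)-a'b_w(z)|\le2e^{-t}$. Hence $|p(z)|\le8e^{-t}$, where
$$
p(z)=a(z-w')(1-\overline wz)-a'(z-w)(1-\overline{w'}z).
$$
This polynomial has degree at most two, and $\|p\|_\infty\ge|p(w)|\ge k^{-2}|w-w'|$. Write $p=c\,p_1p_2$, where $p_1,p_2$ have degree at most one and norm one in $H^\infty$. Then $|c|\ge\|p\|_\infty$, and $m\{\xi:|p_i(r\xi)|\le\delta\}\le C\delta$ for $1/2\le r<1$. It follows that
$$
m\{\xi:\ w,w'\in F_t(r\xi)\}\le C\min\left\{1,\Bigl(\frac{e^{-t}}{|w-w'|}\Bigr)^{1/2}\right\}\le\frac{Ce^{-\kappa t}}{|w-w'|^\kappa},
$$
with $C$ depending only on $k$. Integrating in $w$ and $w'$ gives $\int\nu(F_t(r\xi))^2dm\le Ce^{-\kappa t}$. By the Cauchy--Schwarz inequality, for $T>0$ and $1/2\le r<1$,
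\begin{equation}\label{unif}
\iint(H_w(r\xi)-T)^+\,dm\,d\nu=\int_T^\infty\!\!\int\nu(F_t(r\xi))\,dm\,dt\le Ce^{-\kappa T/2}.
\end{equation}

Let $V_w=-\log|(b_wu)_{a(w)}|$. Since $V_w\le H_w+\log2$, we have
$$
V_w\le\min\{V_w,T+\log2\}+(H_w-T)^+.
$$
The first term is bounded and has radial limit zero almost everywhere. Therefore
$$
\frac1k\le s(w,a(w))\le\liminf_{r\to1}\int(H_w(r\xi)-T)^+\,dm.
$$
Fatou's lemma and \eqref{unif} give $1/k\le Ce^{-\kappa T/2}$ for every $T>0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
Write a nonconstant Blaschke product as $B=b_{w_0}u$, where $w_0$ is any of its zeros. By Theorem~\ref{onezero}, $b_wu$ is indestructible for points $w$ arbitrarily close to $w_0$, and $b_wu\to B$ uniformly as $w\to w_0$. By Frostman's theorem, every nonconstant inner function is a uniform limit of such functions $B$.
\end{proof}

\section{Zeros in dyadic annuli}

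The two implications of Theorem~\ref{annuli} come from the two halves of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{annuli}]
\emph{Sufficiency.} We show that any $Z$ with $\Delta(Z)<\infty$ satisfies
\begin{equation}\label{sqrt}
\sum_{1-|z_n|\le t}(1-|z_n|)\ge c\sqrt t
\end{equation}
for some $c>0$ and all small $t$, which contradicts \eqref{tail}. An automorphism changes the numbers $1-|z_n|$ by bounded factors. So by Theorem~\ref{main} and Lemma~\ref{dual} we may assume that the conclusions of Lemma~\ref{arcs} hold, with $K=10$. Consider
$$
F(\xi)=\int\frac{d\mu_1(\zeta)}{|\zeta-\xi|^2},\qquad O_t=\{\xi\in\T:F(\xi)>1/t\}.
$$
By (c), $F\le1/|I_j|$ on $I_j$. So $O_t$ only meets arcs $I_j$ with $|I_j|<t$, and $O_t\ne\T$ for small $t$. The set $O_t$ is open. It carries $\mu_1$, because a singular measure has infinite density at almost every point with respect to itself. If $J$ is a component of $O_t$, evaluating $F$ at an endpoint of $J$ gives $\mu_1(J)\le(2\pi|J|)^2/t$. Summing over the components,
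$$
\mu_1(\T)\le\frac{4\pi^2}t\,m(O_t)^2\le\frac{4\pi^2}t\Bigl(\sum_{|I_j|<t}|I_j|\Bigr)^2.
$$
The zeros in $Q(I_j)$ satisfy $1-|z_n|\le|I_j|$, so (b) yields \eqref{sqrt}.

\medskip
\emph{Necessity.} Assume that \eqref{tail} fails. Choose a nondecreasing sequence of moduli $|z_n|$, exactly $N_k$ of which equal $1-\frac342^{-k}$. Put $\omega_n=1-|z_n|^2$ and $s_n=\sum_{i\ge n}\omega_i$. The assumption gives
\begin{equation}\label{sq}
\omega_n\le Cs_{n+1}^2.
\end{equation}
Define $z_n=|z_n|\xi_n$, where $\xi_n=\exp((-1)^nis_n)$. We claim that
\begin{equation}\label{claim}
\sup_nP_{z_n}(1)<\infty,\qquad\sigma(z)\to\pi\quad\text{as }P_z(1)\to\infty.
\end{equation}
If so, $A(\pi-\eps,\pi+\eps)$ misses a horodisc for each small $\eps>0$, and $\Delta(Z)=0$ by Theorem~\ref{main}. The points $z_n$ lie at a hyperbolic distance from the boundaries of the annuli which is bounded below. So any destructible sequence close enough to $Z$ has the required numbers $N_k$.

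To prove \eqref{claim} we may discard finitely many points and assume $s_1<1$. The first assertion follows from \eqref{sq}. Let $\nu=\sum\omega_n\delta_{\xi_n}$. Since $\omega_n$ is nonincreasing, the sum of the $\omega_i$ with $i\ge n$ of a given parity differs from $s_n/2$ by at most $\omega_n$. Together with \eqref{sq}, this shows that $\nu-\pi m$ has a primitive on $[-\pi,\pi]$ which is $O(\theta^2)$. Let $z$ be close to $1$ and $y=1-|z|$. Integrating by parts, and using $\theta^2\le C(|e^{i\theta}-z|^2+|1-z|^2)$, we get
$$
|P\nu(z)-\pi|\le Cy+C\int_{-\pi}^\pi\frac{y\,\theta^2\,d\theta}{|e^{i\theta}-z|^3}\le C\left(y\log\frac2y+\frac{|1-z|^2}y\right).
$$
This tends to zero as $P_z(1)\to\infty$. Finally we compare $\sigma(z)$ with $P\nu(z)$ term by term. By \eqref{sq}, $1-|z_n|\le C(|\xi_n-z|^2+|1-z|^2)$, so
$$
\frac{|1-\overline z_nz|}{|\xi_n-z|}=1+O\left(|\xi_n-z|+\frac{|1-z|^2}y\right).
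$$
For fixed $\delta>0$, the terms with $|\xi_n-z|>\delta$ contribute $O(y/\delta^2)$ to both sums. Letting first $P_z(1)\to\infty$ and then $\delta\to0$, we obtain \eqref{claim}.
\end{proof}

\section{Quadrature formulas in model spaces}

Only the necessity in Theorem~\ref{exact} is left, since the sufficiency is part of Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $S_{\mu_0}$ divide $B-a$, where $\mu_0$ is a singular measure and $0<|a|<1$. The proof of the lower bound in Section~\ref{sec2} shows that $P\mu_0$ is bounded on some set $A(\alpha,\beta)$. Let $\mu\le\mu_0$ be a multiple of $\mu_0$, so small that $P\mu\le1$ on $A(\alpha,\beta)$ and $|B-a|\le|a|/2$ wherever $P\mu>1$. Put $L=\pi+4\beta$ and apply Lemma~\ref{arcs} with $K\ge\max\{10,2L\}$. After the automorphism we normalize $B$ by $B(0)>0$, rotating $a$ accordingly. By (b), $U_n\subset D_j$ when $z_n\in Q(I_j)$. So $S=S_{\mu_1}$ is adapted to $Z$.

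By (b) and Lemma~\ref{bern}, the functional $f\mapsto\sum_n\int_{-h_n}^{h_n}f(e^s\xi_n)\,ds$ is bounded on $X$. Hence it is given by integration against some $\varphi\in L^\infty(\T)$. Then $G(\lambda)=\int\varphi\,\overline{k_\lambda}\,dm$, that is, $G$ is the orthogonal projection of $\varphi$ onto $(SH^2)^\perp$.

The set $V=\D\setminus\bigcup Q(I_j)$ is star-shaped and misses the segments $\ell_n$. By (a), $|B-a|\le|a|/2$ on $V$. So there is a single logarithm $c_0$ of $a$ such that
$$
|\log B-c_0|\le C|B-a|\le C|S|\quad\text{on }V.
$$
Define $\gamma$ by $\overline\gamma=\sum h_n-c_0$, and put
$$
G_0=G-\overline\gamma\,\bigl(1-\overline{S(0)}S\bigr)\in(SH^2)^\perp.
$$
By \eqref{Sbound}, the set $\{z\in\D:|S(z)|<1/2\}$ is contained in $V\cap\Omega$. There \eqref{ident} gives $|G_0/S|\le C(1+|H|)$, while $|G_0/S|\le2|G_0|$ on the rest of the disc. By \eqref{half}, $G_0/S\in H^{1/2}$. Its boundary values lie in $L^2$, so $G_0\in SH^2$. Hence $G_0=0$, which is \eqref{quad2}.
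\end{proof}

\begin{thebibliography}{KMR}
\bibitem[Ah]{Ah} P. Ahern, The mean modulus and the derivative of an inner function, \emph{Indiana Univ. Math. J.} 28 (1979), 311--347.
\bibitem[AC1]{AC1} P. Ahern and D. Clark, On inner functions with $H^p$-derivative, \emph{Michigan Math. J.} 21 (1974), 115--127.
\bibitem[AC2]{AC2} P. Ahern and D. Clark, On inner functions with $B^p$ derivative, \emph{Michigan Math. J.} 23 (1976), 107--118.
\bibitem[Ba]{Ba} A. Baranov, Bernstein-type inequalities for shift-coinvariant subspaces and their applications to Carleson embeddings, \emph{J. Funct. Anal.} 223 (2005), 116--146.
\bibitem[Bi]{Bi} C. Bishop, An indestructible Blaschke product in the little Bloch space, \emph{Publ. Mat.} 37 (1993), 95--109.
\bibitem[BW]{BW} F. F. Bonsall and D. Walsh, Vanishing $l^1$-sums of the Poisson kernel, and sums with positive coefficients, \emph{Proc. Edinburgh Math. Soc.} 32 (1989), 431--447.
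\bibitem[CN]{CN} J. A. Cima and A. Nicolau, Inner functions with derivatives in the weak Hardy space, \emph{Proc. Amer. Math. Soc.} 143 (2015), 581--594.
\bibitem[Ea]{Ea} J. P. Earl, On the interpolation of bounded sequences by bounded functions, \emph{J. London Math. Soc.} (2) 2 (1970), 544--548.
\bibitem[Fr]{Fr} O. Frostman, Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions, \emph{Medd. Lunds Univ. Mat. Sem.} 3 (1935), 1--118.
\bibitem[GP]{GP} S. J. Gardiner and J. Pau, Approximation on the boundary and sets of determination for harmonic functions, \emph{Illinois J. Math.} 47 (2003), 1115--1136.
\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.
\bibitem[Gr]{Gr} L. M. Graves, Some mapping theorems, \emph{Duke Math. J.} 17 (1950), 111--114.
\bibitem[IN]{IN} O. Ivrii and A. Nicolau, Beurling--Carleson sets, inner functions and a semi-linear equation, arXiv:2210.01270.
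\bibitem[Ka]{Ka} R. Kaufman, On Hausdorff dimension of projections, \emph{Mathematika} 15 (1968), 153--155.
\bibitem[KMR]{KMR} D. Kraus, A. Moucha and O. Roth, Stability of Blaschke products under forward iteration, arXiv:2604.25320.
\bibitem[KR]{KR} D. Kraus and O. Roth, Composition and decomposition of indestructible Blaschke products, arXiv:1304.5787.
\bibitem[Ml]{Ml} R. McLaughlin, Exceptional sets for inner functions, \emph{J. London Math. Soc.} (2) 4 (1972), 696--700.
\bibitem[Mo]{Mo} H. S. Morse, Destructible and indestructible Blaschke products, \emph{Trans. Amer. Math. Soc.} 257 (1980), 247--253.
\bibitem[Ro]{Ro} W. T. Ross, Indestructible Blaschke products, \emph{Contemp. Math.} 454 (2008), 119--134.
\end{thebibliography}

\end{document}
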